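\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cb}{\mathcal{C}^\bot}
\newcommand{\db}{d^\bot}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rsc}{\varrho_{\mathrm{SC}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}

\title{A Short Proof of Wigner's Semicircle Law for Random Matrices from Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Xiong proved that the centered and rescaled Gram matrix of $p$ random codewords from a linear code of length $n$ obeys Wigner's semicircle law, with a polynomial rate, whenever the dual distance is at least 5. In this paper we give a short, self-contained proof that uses neither the Stieltjes transform nor a concentration inequality. It rests on one estimate for the mean square of the characteristic polynomial, a quantity that involves only four coordinates of each codeword at a time. The proof yields the rate $\sqrt{(\log p)/p}+\sqrt{p/n}$, which at least doubles the exponent of Chan and Xiong.
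\end{abstract}

\begin{IEEEkeywords}
Group randomness, linear code, dual distance, characteristic polynomial, Erd\H{o}s--Tur\'an inequality, Wigner's semicircle law.
\end{IEEEkeywords}

\section{Introduction}\label{intro}

A basic question in random matrix theory is how much independence the classical limit laws for eigenvalues require. Matrices whose rows are random codewords of a linear code are a natural test case, since a row of length $n$ may be generated from only $O(\log n)$ random bits. When such matrices have the same limiting spectrum as matrices with independent entries, the code is said to have a ``group randomness'' property.

Babadi and Tarokh \cite{BT} studied this property for the Marchenko--Pastur law. Xia and Xiong \cite{XX} showed that dual distance at least 5 is enough for that law, and Chan, Tarokh and Xiong \cite{CTX} obtained a polynomial rate of convergence.

When there are far fewer rows than columns, the limit for independent entries is the semicircle law, by a theorem of Bai and Yin \cite{BY}. Chan, Kung and Xiong \cite{CKX} proved the analogue for codes of dual distance at least 5 under a further hypothesis on the inner products of the rows. Chan and Xiong \cite{CX} then removed that hypothesis and gave a rate. The purpose of this paper is to give a simpler proof of both main theorems of \cite{CX}.

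\subsection{Statement of Main Results}

Let $\C$ be a linear code of length $n$ over the finite field $\Fq$ of characteristic $r$. Its \emph{dual distance} $\db$ is the least Hamming weight of a nonzero word of the dual code $\Cb$. Let $\psi(a)=\exp(2\pi\ii\,\mathrm{Tr}(a)/r)$, where $\mathrm{Tr}$ is the trace from $\Fq$ to $\mathbb{F}_r$. Choose $p$ distinct codewords $\mathbf{c}_1,\dots,\mathbf{c}_p\in\C$ uniformly at random, and let $\Phi$ be the $p\times n$ matrix with entries $x_{ij}=\psi(c_{ij})$. We study the Hermitian matrix
\begin{equation}\label{M}
M=\sqrt{\frac np}\left(\frac1n\Phi\Phi^*-I_p\right).
\end{equation}
Its \emph{spectral measure} is $\mu_M=\frac1p\sum_j\delta_{\lambda_j}$, where $\lambda_1,\dots,\lambda_p$ are its eigenvalues. The semicircle law $\rsc$ has density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. For a probability measure $\mu$ on $\R$ put
\[
\Delta(\mu):=\sup_{\I}\,|\mu(\I)-\rsc(\I)|,
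\]
where $\I$ runs over all intervals of $\R$.

The first result is \cite[Theorem 1]{CX}.

\begin{theorem}\label{thm1}
Along any sequence of linear codes with $\db\ge5$ for which $p\to\infty$ and $n/p\to\infty$, we have $\Delta(\mu_M)\to0$ in probability.
\end{theorem}

The second result is a sharper form of \cite[Theorem 2]{CX}.

\begin{theorem}\label{thm2}
There is an absolute constant $K$ such that, for every linear code of length $n$ with $\db\ge5$, every $p$ and every $s\ge1$,
\begin{equation}\label{tail}
\P\left[\Delta(\mu_M)>K\left(\sqrt{\frac{s+\log p}{p}}+\sqrt{\frac pn}\,\right)\right]\le e^{-s}.
\end{equation}
In particular, if $c^{-1}n^{\gamma_1}\le p\le c\,n^{\gamma_2}$ for fixed $\gamma_1,\gamma_2\in(0,1)$ and $c\ge1$, then
\begin{equation}\label{rate}
\Delta(\mu_M)\prec n^{-\beta},\qquad \beta:=\min\left\{\frac{\gamma_1}{2},\frac{1-\gamma_2}{2}\right\}.
\end{equation}
\end{theorem}

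Here (\ref{rate}) means that for all $\varepsilon,D>0$ we have $\P[\Delta(\mu_M)>n^{-\beta+\varepsilon}]\le n^{-D}$ once $n$ exceeds a threshold depending only on $\varepsilon,D,c,\gamma_1,\gamma_2$.

The exponent in \cite{CX} is $\min\{\gamma_1/4,(1-\gamma_2)/8\}$, and the authors suggested that it might be improved. The exponent in (\ref{rate}) is at least twice as large. It is best possible when $\gamma_1=\gamma_2\ge1/2$, as we show at the end of Section \ref{proof}.

\subsection{Techniques and relation to previous work}

The proof in \cite{CX} derives an approximate equation for the expected Stieltjes transform from the Schur complement formula, eigenvalue interlacing and a martingale variance bound. It continues with a stability analysis of that equation, McDiarmid's inequality and two lattice arguments. The rate is then extracted by the Helffer--Sj\"ostrand formula, a step for which \cite{CX} refers to the literature. Yaskov \cite{Yas} gave a short version of the resolvent method for vectors with dependent coordinates, but it treats the regime in which $p/n$ has a positive limit and gives no rate.

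We need none of these tools. Our proof has two steps.
\begin{enumerate}
\item We bound $\E\det(xI_p-M)^2$ by expanding the determinant. Each monomial contains at most two entries from any row of $\Phi$, so $\db\ge5$ makes monomials with different supports orthogonal.
\item We show that a monic polynomial with real zeros that is this small on $[-2,2]$ has its zeros distributed nearly according to $\rsc$.
\end{enumerate}
One application of Markov's inequality then gives both theorems. The other facts we use are the Cauchy--Binet formula, Cauchy's coefficient estimate, Stirling's formula, Jensen's inequality and elementary Fourier series.

This two-step strategy was used by Dinh \cite{Dinh} for Wigner matrices with independent entries, and his paper is the closest to ours in method. He carries out the first step with Hermite polynomials, and the second with conformal maps, subharmonic functions and a net argument. Our second step, a weighted form of the Erd\H{o}s--Tur\'an theorem \cite{ET}, is instead adapted from Soundararajan's Fourier proof of that theorem \cite{Sou}.

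The link between random determinants and matchings that underlies our first step goes back to Godsil and Gutman \cite{GG}; see \cite{KL} for a recent use with Wigner matrices. For sample covariance matrices with independent entries, K\"osters \cite{Kos} found a generating function for the second moment of the characteristic polynomial. What we add is the observation that this moment is exactly what $\db\ge5$ controls, together with a short bound for it that is uniform in $n$. The uniformity allows $p$ to grow arbitrarily slowly in Theorem \ref{thm1}. No result of the papers cited above is assumed.

Section \ref{pre} contains two standard facts about codes and two lemmas about polynomials. In Section \ref{proof} we state the second moment bound (Theorem \ref{thm3}) and deduce Theorems \ref{thm1} and \ref{thm2} from it. The bound is proved in Section \ref{proof2}.

\section{Preliminaries}\label{pre}

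We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$ for an absolute constant $C$, and $A\asymp B$ if $A\ll B\ll A$. With the convention $0^0=1$, Stirling's formula gives $m!\asymp\sqrt{m+1}\,(m/e)^m$ for all integers $m\ge0$.

\subsection{Linear codes of dual distance at least 5}

Suppose $\db\ge5$. If $\mathbf{a}\in\Fq^n\setminus\Cb$, then $\mathbf{c}\mapsto\mathbf{a}\cdot\mathbf{c}$ takes every value in $\Fq$ equally often on $\C$. Hence
\begin{equation}\label{orth}
\sum_{\mathbf{c}\in\C}\psi(\mathbf{a}\cdot\mathbf{c})=0\qquad\text{whenever }1\le\mathrm{wt}(\mathbf{a})\le4.
\end{equation}
Also, $\Cb$ has $\#\C$ cosets in $\Fq^n$, and distinct vectors of weight 2 lie in distinct cosets. Hence
\begin{equation}\label{size}
\#\C\ge\binom n2.
\end{equation}

\subsection{A bound for Laguerre polynomials}

For integers $0\le a\le b$, define the monic Laguerre polynomial
\[
L_{a,b}(t):=\sum_{j=0}^a(-1)^j\,j!\binom aj\binom bj t^{a-j}.
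\]

\begin{lemma}\label{lag}
For every $t>0$,
\[
\frac{L_{a,b}(t)^2}{a!\,b!}\ll\sqrt{\frac{a+1}{b+1}}\;e^t\,t^{a-b}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lag}]
The coefficient of $z^a$ in $e^{tz}(1-z)^b$ is $L_{a,b}(t)/a!$. On the circle $|z|^2=a/t$, put $v=t|1-z|^2=t+a-2t\,\Re z$. Since $v^be^{-v}\le(b/e)^b$,
\[
\left|e^{tz}(1-z)^b\right|^2=e^{t+a}\,t^{-b}\,v^be^{-v}\le e^{t+a}\,t^{-b}\,(b/e)^b.
\]
Cauchy's estimate (evaluation at $z=0$ if $a=0$) gives $L_{a,b}(t)^2\le a!^2(e/a)^a(b/e)^b\,e^t\,t^{a-b}$. Now apply Stirling's formula.
\end{proof}

\subsection{Zeros of polynomials that are small on $[-2,2]$}

For a function $f$ and a signed measure $\nu$ on the circle $\R/2\pi\mathbb{Z}$, we write
\[
\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f(\theta)\dd\theta,\qquad
\hat f(\ell)=\langle fe^{-\ii\ell\theta}\rangle,\qquad
\hat\nu(\ell)=\int e^{-\ii\ell\theta}\dd\nu(\theta).
\]

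\begin{lemma}\label{zeros}
Let $P(x)=\prod_{j=1}^p(x-\lambda_j)$ with all $\lambda_j$ real, and let $\mu=\frac1p\sum_j\delta_{\lambda_j}$. For $\kappa\in\R$ put
\[
H:=\left\langle P(2\cos\theta)^2\,e^{-p(\cos2\theta-\kappa\cos3\theta)}\right\rangle,\qquad h:=\frac{\log(1+H)}{p}.
\]
Then $\Delta(\mu)\ll\sqrt h+|\kappa|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{zeros}]
Since $\rsc$ has no atoms and is supported on $[-2,2]$, it suffices to bound $(\mu-\rsc)([x,\infty))$ for $|x|<2$. Move each zero outside $[-2,2]$ to the nearer endpoint. This leaves these differences unchanged and does not increase $H$, so we may assume $\lambda_j=2\cos\theta_j$. We may also assume $h\le1$. The signed measure
\[
\nu:=\frac1{2p}\sum_{j=1}^p(\delta_{\theta_j}+\delta_{-\theta_j})-\frac{1-\cos2\theta}{2\pi}\dd\theta
\]
has total mass zero, and $(\mu-\rsc)([2\cos\alpha,\infty))=\nu([-\alpha,\alpha])$ for $0<\alpha<\pi$. So we must bound $\nu$ on arcs.

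We first bound its Fourier coefficients. Let
\[
u(\theta):=\frac2p\log|P(2\cos\theta)|-\cos2\theta+\kappa\cos3\theta,
\]
so that $H=\langle e^{pu}\rangle$. We have $|2\cos\theta-2\cos\theta_j|=|1-e^{\ii(\theta-\theta_j)}|\,|1-e^{\ii(\theta+\theta_j)}|$. The function $\log|1-e^{\ii\theta}|$ has mean zero, and its $\ell$-th Fourier coefficient is $-1/(2|\ell|)$ for $\ell\ne0$. Therefore $\langle u\rangle=0$ and
\begin{equation}\label{fourier}
\hat u(\ell)=-\frac{2\hat\nu(\ell)}{|\ell|}+\frac\kappa2\,\mathbf{1}_{|\ell|=3}\qquad(\ell\ne0).
\end{equation}
By $\langle u\rangle=0$ and Jensen's inequality,
\begin{equation}\label{jensen}
|\hat u(\ell)|\le\langle|u|\rangle=2\langle\max(u,0)\rangle\le\frac2p\left\langle\log(1+e^{pu})\right\rangle\le2h.
\end{equation}

Now let $J$ be an arc and put $\delta=\sqrt h$. Widen $J$ by $\delta$ at both ends, and let $g$ be the convolution of the indicator of the widened arc with the probability density $\delta^{-2}\max(\delta-|\theta|,0)$. Then $g\ge\mathbf{1}_J$ and $\int(g-\mathbf{1}_J)\dd\theta\le2\delta$. For $\ell\ne0$,
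\[
|\hat g(\ell)|\le\frac1{\pi|\ell|}\left(\frac{\sin(\ell\delta/2)}{\ell\delta/2}\right)^2\ll\frac{\min\{1,(\ell\delta)^{-2}\}}{|\ell|},
\]
so $\sum_\ell|\ell\,\hat g(\ell)|\ll1/\delta$. The negative part of $\nu$ has density at most $1/\pi$. Hence, by (\ref{fourier}) and (\ref{jensen}),
\[
\nu(J)\le\delta+\int g\dd\nu\le\delta+\sum_{\ell\ne0}|\hat g(\ell)|\,|\hat\nu(\ell)|\ll\delta+\frac h\delta+|\kappa|\ll\sqrt h+|\kappa|.
\]
The same bound for the complementary arc controls $-\nu(J)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{proof}

\subsection{Problem set-up}

Put $\eta=\sqrt{p/n}$. Since $\Delta\le1$, the bound (\ref{tail}) is trivial for $\eta>1/4$ once $K\ge4$. So we assume $\eta\le1/4$.

From now on, $\E$ denotes expectation when $\mathbf{c}_1,\dots,\mathbf{c}_p$ are drawn from $\C$ uniformly and \emph{independently}. By (\ref{size}), two of them coincide with probability at most $\binom p2/\binom n2\le1/2$. Conditioning on their being distinct gives the model of Theorems \ref{thm1} and \ref{thm2}, whose probability we still denote by $\P$. Thus Markov's inequality gives, for any positive function $H$ of the codewords,
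\begin{equation}\label{markov}
\P\left[H>2e^s\,\E H\right]\le e^{-s}.
\end{equation}

The following estimate is proved in Section \ref{proof2}.

\begin{theorem}\label{thm3}
If $\db\ge5$ and $1\le p\le n$, then for every $t>0$,
\[
\E\det(tI_p-\Phi\Phi^*)^2\ll p^3\left(\frac pe\right)^p\left(\frac ne\right)^n e^t\,t^{p-n}.
\]
\end{theorem}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $P(x)=\det(xI_p-M)$. For $x=2\cos\theta$ put $t=n(1+\eta x)$, and note that $|\eta x|\le1/2$. By (\ref{M}) we have $tI_p-\Phi\Phi^*=\sqrt{np}\,(xI_p-M)$. So Theorem \ref{thm3} reads
\[
\E P(x)^2\ll p^3e^{pV},\qquad V:=-1+\frac x\eta-\left(\frac1{\eta^2}-1\right)\log(1+\eta x).
\]
Taylor's formula gives
\[
V=\frac{x^2-2}{2}-\frac\eta3(x^3-3x)+O(\eta^2)=\cos2\theta-\frac{2\eta}3\cos3\theta+O(\eta^2).
\]
Take $\kappa=2\eta/3$ in Lemma \ref{zeros}. Averaging over $\theta$, we get $\E H\ll p^3e^{O(p\eta^2)}$. By (\ref{markov}), with probability at least $1-e^{-s}$,
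\begin{equation}\label{hbound}
h\ll\frac{s+\log p}{p}+\eta^2.
\end{equation}
Lemma \ref{zeros} now gives (\ref{tail}).

Theorem \ref{thm1} follows from (\ref{tail}) with $s=1+\log p$. For (\ref{rate}), take $s=1+D\log n$. The threshold in (\ref{tail}) is then at most $n^{-\beta}\sqrt{\log n}$ times a constant depending only on $c$ and $D$, and this is less than $n^{-\beta+\varepsilon}$ for large $n$. This proves Theorem \ref{thm2}. \qed

\begin{remark}
The same argument shows that the term $\sqrt{p/n}$ is needed. By (\ref{fourier}) and (\ref{jensen}) we have $|\hat\nu(3)-\eta/2|\le3h$. On the other hand,
\[
\hat\nu(3)=\int_0^\pi3\sin(3\alpha)\,\nu([-\alpha,\alpha])\dd\alpha\le6\Delta(\mu_M).
\]
Hence $\Delta(\mu_M)\ge\eta/12-h/2$. If $\gamma_1=\gamma_2\ge1/2$, then $\eta$ has order $n^{-\beta}$, and (\ref{hbound}) with $s=\log n$ gives $h=o(\eta)$ with probability tending to one. So $\beta$ cannot be increased in this case.
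\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{proof2}

\subsection{Expansion of the determinant}

A \emph{pair of size $m$} consists of two bijections $\sigma,\tau:S\to T$, where $S$ is a set of $m$ rows of $\Phi$ and $T$ is a set of $m$ columns. Its weight is
\[
w(\sigma,\tau):=\sgn(\tau^{-1}\sigma)\prod_{i\in S}x_{i\sigma(i)}\overline{x}_{i\tau(i)}.
\]
The empty pair has weight 1. Expanding in principal minors and using the Cauchy--Binet formula, we get
\[
\det(tI_p-\Phi\Phi^*)=\sum_{m=0}^p(-1)^mt^{p-m}\sum_{\#S=\#T=m}|\det\Phi_{S,T}|^2=\sum_{(\sigma,\tau)}(-1)^mt^{p-m}\,w(\sigma,\tau).
\]
In sums over pairs, $m$ always denotes the size of the pair.

Call a pair \emph{reduced} if $\sigma(i)\ne\tau(i)$ for all $i\in S$. A row with $\sigma(i)=\tau(i)$ contributes a fixed point of $\tau^{-1}\sigma$ and a factor $|x_{i\sigma(i)}|^2=1$. Deleting all such rows therefore turns any pair into a reduced pair of the same weight. Conversely, $j$ such rows can be added to a reduced pair of size $m$ in $j!\binom{p-m}j\binom{n-m}j$ ways, by matching $j$ unused rows with $j$ unused columns. Hence
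\begin{equation}\label{expand}
\det(tI_p-\Phi\Phi^*)=\sum_{(\sigma,\tau)\text{ reduced}}(-1)^mL_{p-m,n-m}(t)\,w(\sigma,\tau).
\end{equation}

\subsection{Proof of Theorem \ref{thm3}}

The \emph{support} of a reduced pair is the set of the $2m$ positions $(i,\sigma(i))$ and $(i,\tau(i))$ with $i\in S$. We can write
\[
w(\sigma,\tau)=\pm\prod_{i=1}^p\psi(\mathbf{a}_i\cdot\mathbf{c}_i),
\]
where $\mathbf{a}_i=\mathbf{e}_{\sigma(i)}-\mathbf{e}_{\tau(i)}$ for $i\in S$ and $\mathbf{a}_i=\mathbf{0}$ otherwise. Here $\mathbf{e}_1,\dots,\mathbf{e}_n$ is the standard basis of $\Fq^n$. If a reduced pair $(\sigma',\tau')$ has a different support, then $1\le\mathrm{wt}(\mathbf{a}_i-\mathbf{a}_i')\le4$ for some $i$. By (\ref{orth}) and the independence of the rows,
\begin{equation}\label{orth2}
\E\left[w(\sigma,\tau)\overline{w(\sigma',\tau')}\right]=0.
\end{equation}

Next we count the reduced pairs $(\sigma',\tau')$ with the same support as $(\sigma,\tau)$, all of which have size $m$. Regard positions as edges joining rows to columns. The support is then a disjoint union of $\cyc(\tau^{-1}\sigma)$ even cycles, where $\cyc$ counts the cycles of a permutation. Along each cycle the edges must alternate between $\sigma'$ and $\tau'$, so there are $2^{\cyc(\tau^{-1}\sigma)}$ such pairs. The determinant is real and $|w|=1$, so (\ref{expand}) and (\ref{orth2}) give
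\[
\E\det(tI_p-\Phi\Phi^*)^2\le\sum_{(\sigma,\tau)\text{ reduced}}2^{\cyc(\tau^{-1}\sigma)}L_{p-m,n-m}(t)^2.
\]

We enlarge this sum to all pairs. There are $\binom pm\binom nm m!$ choices of $S$, $T$ and $\tau$. For each of them $\tau^{-1}\sigma$ runs over all permutations of $m$ letters, and the sum of $2^{\cyc}$ over these is $(m+1)!$. Indeed, the $j$-th letter either starts a new cycle, with weight 2, or is inserted in one of $j-1$ places. Therefore
\[
\E\det(tI_p-\Phi\Phi^*)^2\le p!\,n!\sum_{m=0}^p(m+1)\frac{L_{p-m,n-m}(t)^2}{(p-m)!\,(n-m)!}\ll p!\,n!\;p^2\sqrt{\frac{p+1}{n+1}}\;e^t\,t^{p-n},
\]
by Lemma \ref{lag} and the inequality $\frac{p-m+1}{n-m+1}\le\frac{p+1}{n+1}$. Stirling's formula for $p!$ and $n!$ now gives Theorem \ref{thm3}. \qed

\end{document}
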